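# The Cordes–Levcovitz conjecture and higher connectivity of boundaries of Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finitely generated Coxeter group and every $k$, we give a necessary and sufficient condition on the nerve for the Morse boundary to be $k$-connected. The case $k=0$ proves the conjecture of Cordes and Levcovitz. Under the same condition, the Morse boundary and every CAT(0) boundary of the group are $k$-connected and locally $k$-connected. We also determine the connected components of the Morse boundary of every Coxeter group.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite. A set $A\subseteq S$ is *spherical* if $W_A$ is finite. The nonempty spherical sets are the simplices of the *nerve* $L$, whose 1-skeleton is the defining graph $\Gamma$. Write $L_A$ for the full subcomplex of $L$ on $A$.

A set $J\subseteq S$ is *wide* if $J=P\sqcup Q$, where $P$ and $Q$ commute and either both are non-spherical or $P$ is irreducible affine of rank at least 3. The group $W$ is *wide* if $S$ is wide. It is *wide-avoidant* if, for every wide $J$, any $s,t\in S$ are joined by a path in $\Gamma$ that meets $J$ at most in $s,t$.

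The Morse boundary $\partial_*W$ carries the direct limit topology. For $T\subseteq S$, let $\Lambda_T\subseteq\partial_*W$ be the subspace represented by rays in a bounded neighbourhood of $W_T$. Thus $\Lambda_S=\partial_*W$.

### Previous results

Cordes and Levcovitz [CL] conjectured that $\partial_*W$ is nonempty and connected if and only if $W$ is one-ended and wide-avoidant. They proved necessity, and they proved the right-angled case. In general they obtained connectedness and local connectedness under two further hypotheses: that $W$ is *affine-free* and *wide-spherical-avoidant*.

Cashen, Chu and Tao [CCT] characterized Morse geodesics in all Coxeter groups. This removes the affine-free hypothesis, as recorded by Cordes, Karrer and Ruane [CKR]. The paper [CKR] also describes the components of $\partial_*W$, and decides when it is totally disconnected, provided $W$ contains no "spherical nexus". Thus an extra hypothesis on spherical subgroups remained in these results.

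Mihalik, Ruane and Tschantz [MRT] proved local connectedness of CAT(0) boundaries of one-ended, wide-avoidant *right-angled* Coxeter groups. Question 2 of [CL] asks for an extension to Davis complexes of general Coxeter groups.

### New results

Call $F\subseteq S$ **small** if it is spherical or contained in a wide subset of $S$. Subsets of small sets are small. For $k\ge-1$, say that $T\subseteq S$ satisfies $(C_k)$ if

$$L_{T\setminus F}\ \text{ is $k$-connected for every small }F\subseteq T,\text{ including }F=\emptyset .$$

Smallness always refers to the ambient system $(W,S)$. A $k$-connected space is nonempty, and $(-1)$-connected means nonempty. So $(C_{-1})$ says that $T$ is not small.

A space is $LC^k$ (locally $k$-connected) if each neighbourhood $U$ of each point contains a neighbourhood $V$ such that all maps $\mathbb S^j\to V$, $0\le j\le k$, are null-homotopic in $U$. The property $LC^0$ is local path connectedness.

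**Theorem A.** *The following are equivalent.*

1. *$\partial_*W$ is nonempty and connected.*
2. *$\partial_*W$ is nonempty, path connected and locally path connected.*
3. *$W$ is one-ended, wide-avoidant and not wide.*
4. *$S$ satisfies $(C_0)$.*

This settles the conjecture. The words "not wide" only exclude degenerate cases such as $\tilde A_2$, where $\Gamma$ is complete and $\partial_*W$ is empty.

**Theorem B.** *Let $T\subseteq S$ and $k\ge -1$. Then $\Lambda_T$ is $k$-connected if and only if $T$ satisfies $(C_k)$. In that case $\Lambda_T$ is also $LC^k$.*

In particular, whether $S$ satisfies $(C_k)$ is a quasi-isometry invariant of $W$. For hyperbolic $W$, small means spherical, and $(C_k)$ is the Davis–Meier criterion [DM] for $k$-connectedness at infinity.

**Theorem C.** *If $S$ satisfies $(C_k)$ and $W$ acts geometrically on a proper CAT(0) space $X$, then the visual boundary $\partial X$ is $k$-connected and $LC^k$.*

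The case $k=0$ answers Question 2 of [CL].

**Theorem D.** *The components of $\partial_*W$ with more than one point are exactly the sets $g\Lambda_T$, where $g\in W$ and $T$ is maximal among subsets of $S$ satisfying $(C_0)$. They are path connected and locally path connected. In particular, $\partial_*W$ is totally disconnected if and only if no subset of $S$ satisfies $(C_0)$.*

**Example.** Let $S=\{a,a',b,b',x,y,z\}$. Put $m_{aa'}=m_{bb'}=m_{xy}=\infty$, let $a,a'$ commute with $b,b'$, and give all other pairs the label 5. The only wide set is $\{a,a',b,b'\}$, and spherical sets have at most two elements. Five vertices must be removed to disconnect $\Gamma$, so $(C_0)$ holds. However, $(\{a,a'\},\{b,b'\},\{z\})$ is a special join in the sense of [CL], and it separates $x$ from $y$. So $W$ is not wide-spherical-avoidant, and the earlier connectedness theorems do not apply.

### Method

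Using the Brink–Howlett finiteness theorem, we attach to each $g\in W$ a *single* small set $F(g)$. It contains the descents of $g$, and also any small non-spherical set of letters that recurs often enough at the end of $g$. This is what eliminates the spherical hypothesis.

We then push a skeleton of the Davis complex to infinity, introducing at $g$ only letters outside $F(g)$. Iterated pushing to the boundary goes back to Bestvina and Mess [BM]. The idea of steering away from product regions comes from the filters of [MRT] and [CL].

## 2. Background

### Coxeter groups

See [BB, Da] for the following facts. Write $|g|$ for word length, and $g\le h$ if $|h|=|g|+|g^{-1}h|$. All reduced words for $g$ use the same set of letters, $\operatorname{supp}(g)$. The descent set $D(g)=\{s\in S:|gs|<|g|\}$ is spherical. If $s\in D(g)$, then any reduced word for $g$ becomes a reduced word for $gs$ after deletion of one letter (the exchange condition). Let $A^\perp$ be the set of elements of $S\setminus A$ that commute with all of $A$. Let $M$ be the greatest length of an element of a finite special subgroup.

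The Davis complex $\Sigma$ is a proper CAT(0) complex whose 1-skeleton is the Cayley graph. Its cells are convex polytopes, identified with the cosets $c=gW_\sigma$ for $\sigma$ spherical. We call $\sigma$ the *type* of $c$. The faces of $c$ are the cosets it contains. The vertex set of $c$ has a least element $b(c)$ and a greatest element for $\le$. We have $g=b(gW_\sigma)$ if and only if $\sigma\cap D(g)=\emptyset$. The subcomplex $\Sigma_T$ spanned by $W_T$ is convex, and its vertex links are copies of $L_T$.

In the geometric representation, $sv=v-2\langle\alpha_s,v\rangle\alpha_s$. For $s\ne t$ we have $\langle\alpha_s,\alpha_t\rangle\le0$, with equality exactly when $s,t$ commute. If $|xy|=|x|+|y|$, then no positive root is made negative by both $x$ and $y^{-1}$. A positive root $\beta$ is *elementary* if there is no positive root $\beta'\neq\beta$ such that $w\beta<0$ implies $w\beta'<0$ for all $w\in W$.

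**Theorem 2.1** (Brink–Howlett [BH]; see also [BB, §4.7]). *The number $\nu$ of elementary roots is finite.*

**Theorem 2.2** (Cashen–Chu–Tao [CCT, Theorem 3.31]). *For every $n$ there is a Morse gauge $N$ with the following property. If a geodesic in the Cayley graph has no subpath of length $n$ whose labels lie in a wide set, then it is $N$-Morse.*

### Morse boundaries

Let $X$ be a proper CAT(0) space with base point $o$. Write $r_\xi$ for the ray from $o$ to $\xi\in\partial X$. The *stratum* $\partial^NX=\{\xi:r_\xi\text{ is $N$-Morse}\}$ has the cone topology, which is metrizable, and $\partial_*X$ is the direct limit of the strata. We use the following standard facts.

* **(M1)** Quasi-isometries and bounded perturbations preserve the Morse property. A Morse quasi-geodesic ray is at bounded Hausdorff distance from a Morse geodesic ray with the same origin. The new gauges and bounds depend only on the given ones [CS, Co].
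* **(M2)** If two sides of a triangle, possibly with an ideal vertex, are $N$-Morse, then the third is Morse with gauge depending only on $N$ [Co, CCM].
* **(M3)** If $\beta$ is an $N$-Morse geodesic in $X$, $x\in X$ and $y\in\beta$, then $[x,y]$ passes within $\delta=\delta(N)$ of the projection of $x$ to $\beta$ [CS, §2].
* **(M4)** Distinct points of $\partial_*X$ are joined by a geodesic line [CS, Co].
* **(M5)** Every compact subset of $\partial_*X$ lies in a stratum [CD].

We identify $\partial_*W$ with $\partial_*\Sigma$, based at the vertex $1$. Then $\Lambda_T=\partial_*\Sigma\cap\partial\Sigma_T$. This subspace is closed, so it is the direct limit of its intersections with the strata. In particular, its sequentially open subsets are open.

If $J$ is wide, then $\Sigma_J$ is quasi-isometric to a product of two unbounded geodesic spaces and has no Morse ray. Hence

$$\Lambda_F=\emptyset\quad\text{for every small }F. \tag{2.1}$$

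## 3. The small set $F(g)$

**Lemma 3.1.** *If $A$ is small and not spherical, then $A\cup A^\perp$ is small.*

*Proof.* Let $A_0$ be a non-spherical irreducible component of $A$. Since $A\cup A^\perp\subseteq A_0\cup A_0^\perp$, it suffices to show that the latter set is wide. Take a wide set $P\sqcup Q$ containing $A$. By irreducibility, $A_0$ lies in $P$ or in $Q$. If both are non-spherical, then $A_0^\perp$ contains the other one and we are done. Otherwise $Q$ is spherical and $P$ is irreducible affine of rank at least 3. Proper subsets of $P$ are spherical, so $A_0=P$. ∎

Say that $g$ *ends in $n$ $A$-blocks* if it has a reduced word $vu_1\cdots u_n$ in which the set of letters of each $u_i$ is exactly $A$.

**Lemma 3.2.** *If $g$ ends in $\nu$ $A$-blocks, then $D(g)\subseteq A\cup A^\perp$.*

*Proof.* Let $t\in D(g)\setminus A$. For a suffix $y$ of the word $u_1\cdots u_\nu$, write $g=xy$ and $\beta_y=y\alpha_t$. This root is positive, because $y\in W_A$ and $t\notin A$.

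We claim that $\beta_y$ is elementary. Both $x$ and $ty^{-1}$ make it negative, since $x\beta_y=g\alpha_t$ and $ty^{-1}\beta_y=-\alpha_t$. If it were not elementary, both would make some positive root $\beta'\ne\beta_y$ negative. The only positive root that $t$ makes negative is $\alpha_t$, and $y^{-1}\beta'\neq\alpha_t$. Hence $y^{-1}\beta'<0$. Together with $x\beta'<0$, this contradicts $|xy|=|x|+|y|$.

Now lengthen the suffix from $y$ to $sy$. The root $y^{-1}\alpha_s$ is a nonnegative combination of the $\alpha_a$, $a\in A$. Therefore

$$\beta_{sy}-\beta_y=-2\langle y^{-1}\alpha_s,\alpha_t\rangle\,\alpha_s$$

is a nonnegative multiple of $\alpha_s$. So, as $y$ grows, $\beta_y$ never returns to a value it has left. By Theorem 2.1 it changes at most $\nu-1$ times.

Hence $\beta_y$ is constant while some entire block $u_i$ is added. That value $\beta_y$ is fixed by every letter of $A$, and so by $W_A$. As $y\in W_A$, we get $\alpha_t=y^{-1}\beta_y=\beta_y$. Thus $W_A$ fixes $\alpha_t$, which means $t\in A^\perp$. ∎

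For $\ell\ge1$, let $D_\ell(g)$ be the set of letters that occur among the last $\ell$ letters of some reduced word for $g$. These sets increase with $\ell$, and $D_1(g)=D(g)$ is small.

**Definition.** $F(g)$ is the largest of the sets $D_\ell(g)$ that is small.

Thus $F(g)$ is small and $D(g)\subseteq F(g)\subseteq\operatorname{supp}(g)$.

**Lemma 3.3.** *Let $A$ be small and not spherical. If $g$ ends in $\nu+\ell$ $A$-blocks, the last of which has length at most $\ell$, then $A\subseteq F(g)$.*

*Proof.* We first show by induction on $\ell$ that $D_\ell(h)\subseteq A\cup A^\perp$ whenever $h$ ends in $\nu+\ell$ $A$-blocks. Lemma 3.2 gives $D(h)\subseteq A\cup A^\perp$, which is the case $\ell=1$. For $\ell>1$,

$$D_\ell(h)=D(h)\cup\bigcup_{t\in D(h)}D_{\ell-1}(ht).$$

A reduced word for $ht$ is obtained from the given word by deleting one letter. If that letter lies in a block, merge the block with a neighbouring block. So $ht$ ends in $\nu+\ell-1$ $A$-blocks, and the inductive hypothesis applies.

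Therefore $A\subseteq D_\ell(g)\subseteq A\cup A^\perp$. By Lemma 3.1 the set $D_\ell(g)$ is small, so it lies in $F(g)$. ∎

**Proposition 3.4.** *There is $K=K(W,S)$ with the following property. Suppose that elements $h_n\in W$ and spherical sets $\tau_n$, $n\ge0$, satisfy*

* *(a) $h_n\le h_{n+1}\in h_nW_{\tau_n}$ and $h_{n+2}\ne h_n$;*
* *(b) $\tau_{n+1}\cap F(h_{n+1})\subseteq\tau_n$.*

*Then $\operatorname{supp}(h_n^{-1}h_{n+K})$ is not small, for every $n$.*

*Proof.* Define the support of an interval $[p,p']$ of indices to be $\operatorname{supp}(h_p^{-1}h_{p'})$. By (a), it is the union of the supports of the unit steps in the interval. Put

$$m_0=2M+2,\qquad m_{j+1}=(\nu+2Mm_j+1)\,m_j .$$

By (a), an interval of length at least $m_0$ gives an element of length greater than $M$. Its support is therefore not spherical.

We claim that if an interval of length $m_j$ has small support, then that support has at least $j+1$ elements. The proposition follows with $K=m_{|S|}$.

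The claim is clear for $j=0$. Suppose it holds for $j$, but some interval of length $m_{j+1}$ has small support $A$ with $|A|\le j+1$. Cut this interval into $\nu+2Mm_j+1$ intervals of length $m_j$. By induction, each of them has support exactly $A$. Let $[p,p+m_j]$ be the last one.

For $p\le i\le p+m_j$, the element $h_i$ ends in $\nu+2Mm_j$ $A$-blocks. The last of these runs from $h_{p-m_j}$ to $h_i$, and has length at most $2Mm_j$. Lemma 3.3 gives $A\subseteq F(h_i)$. By (b) and induction on $i$, we get $\tau_i\cap A\subseteq\tau_p$ for all these $i$.

For $p\le i<p+m_j$, the support of $[i,i+1]$ lies in $\tau_i\cap A$. Hence $A\subseteq\tau_p$. This is impossible, because $A$ is not spherical. ∎

## 4. Pushing a skeleton outwards

In Sections 4–6, fix $k\ge-1$ and a set $T\subseteq S$ satisfying $(C_k)$.

Let $c$ be a cell of $\Sigma_T$ of type $\sigma$. Let $Y(c)$ be the union of the closed cells $hW_\tau$ of $\Sigma_T$ such that

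$$h\text{ is a vertex of }c,\qquad \tau\cap D(h)=\emptyset,\qquad \tau\cap F(h)\subseteq\sigma. \tag{4.1}$$

Then $c\subseteq Y(c)$. In (4.1) we have $h=b(hW_\tau)$, so every vertex of $Y(c)$ is $\ge b(c)$. Let $Z(c)$ be the subcomplex of $Y(c)$ consisting of all its cells that do not contain $b(c)$.

If $c'$ is a face of $c$, then $Y(c')\subseteq Y(c)$. Also $Z(c')\subseteq Z(c)$. This is clear if $b(c')=b(c)$, and otherwise $b(c)\notin Y(c')$.

**Lemma 4.1.** *For $0\le j\le k+1$, every map $(\mathbb D^j,\partial\mathbb D^j)\to(Y(c),Z(c))$ is homotopic relative to the boundary to a map into $Z(c)$.*

*Proof.* Let $g=b(c)$ and $F=F(g)\setminus\sigma$. This set is small and contains $D(g)$. A cell as in (4.1) contains $g$ only if $h=g$. So the cells of $Y(c)$ containing $g$ are exactly the $gW_\tau$ with $\tau\subseteq T\setminus F$ spherical.

A convex polytope is the cone from any vertex over the union of the faces missing that vertex. Radial projection identifies this union with the link of the vertex. Hence $Y(c)$ is obtained from $Z(c)$ by attaching a cone over a subcomplex $L'$ homeomorphic to $L_{T\setminus F}$.

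By $(C_k)$, the space $L'$ is $k$-connected. So the pair $(\operatorname{Cone}L',L')$ is $(k+1)$-connected, and the $(k+1)$-skeleton of the cone can be homotoped into $L'$ relative to $L'$. The lemma follows by cellular approximation. ∎

**Proposition 4.2.** *There are a cellular map $\Phi:\Sigma_T^{(k+1)}\to\Sigma_T^{(k+1)}$ and a homotopy $H$ in $\Sigma_T$ from the inclusion to $\Phi$ such that, for every cell $c$ of $\Sigma_T^{(k+1)}$,*

$$\Phi(c)\subseteq Z(c),\qquad H(c\times[0,1])\subseteq Y(c).$$

*Proof.* We induct over skeleta. Let $c$ have dimension $j\le k+1$. Then $H$ is already defined on the $j$-disc $(c\times\{0\})\cup(\partial c\times[0,1])$. It maps this disc into $Y(c)$, and its boundary into $Z(c)^{(j-1)}$. By Lemma 4.1 and cellular approximation, this map is homotopic in $Y(c)$, relative to the boundary, to a map into $Z(c)^{(j)}$. Such a homotopy gives the required extension of $H$ over $c\times[0,1]$. ∎

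For $x\in\Sigma_T$, put $b(x)=b(c)$, where $c$ is the smallest cell containing $x$.

**Proposition 4.3.** *There is a gauge $N_0$ such that the following holds for every $x\in\Sigma_T^{(k+1)}$. The elements $g_n=b(\Phi^nx)$ satisfy $g_0<g_1<\cdots$. They lie on a geodesic ray from $1$ in the Cayley graph whose part after $g_0$ is $N_0$-Morse.*

*Proof.* Let $c_n$ be the smallest cell containing $\Phi^nx$, and let $\sigma_n$ be its type. Then $c_{n+1}\subseteq Z(c_n)$. So $c_{n+1}$ misses $g_n$ and is a face of a cell $h_nW_{\tau_n}$ satisfying (4.1) for $c_n$. Consequently

$$g_n\le h_n\le g_{n+1},\qquad g_n\ne g_{n+1},\qquad h_{n+1}\in h_nW_{\tau_n},$$

$$\tau_{n+1}\cap F(h_{n+1})\subseteq\sigma_{n+1}\subseteq\tau_n .$$

In particular $h_n\le g_{n+1}<g_{n+2}\le h_{n+2}$. Thus Proposition 3.4 applies.

Choose a geodesic ray through $1\le g_0\le h_0\le g_1\le h_1\le\cdots$. Consecutive terms of $g_0,h_0,h_1,h_2,\dots$ are at most $M$ apart. So each subpath of length $M(K+1)$ after $g_0$ contains the segment from some $h_n$ to $h_{n+K}$. Its labels therefore lie in no wide set. Now apply Theorem 2.2. ∎

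## 5. A map from the skeleton to the boundary

The next lemma passes from the Cayley graph to an arbitrary CAT(0) model. It makes no Morse assumption on the initial segment $\gamma|_{[0,a]}$.

**Lemma 5.1.** *Let $W$ act geometrically on a proper CAT(0) space $X$ with base point $o$, and let $N$ be a gauge. There are a gauge $N'$ and a constant $\kappa$ with the following property. Let $\gamma$ be a geodesic ray from $1$ in the Cayley graph such that $\gamma|_{[a,\infty)}$ is $N$-Morse, where $a\in\mathbb N$. Then $\gamma(n)o$ converges to a point $\xi\in\partial X$, the ray from $\gamma(a)o$ to $\xi$ is $N'$-Morse, and $d(\gamma(a)o,r_\xi)\le\kappa$.*

*Proof.* All bounds below depend only on $N$, $o$ and the action.

First, there is $\mu\ge\max_{s\in S}d(o,so)$ with the following property: if the wall of a reflection $\theta$ separates $1$ from $g$, then every path in $X$ from $o$ to $go$ contains a point that $\theta$ moves by at most $\mu$. Indeed, since the action is geometric, there is an edge path from $1$ to $g$ whose orbit image lies uniformly close to the given path. One of its edges $\{v,vs\}$ is flipped by $\theta$, and $d(vo,\theta vo)=d(o,so)$.

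By (M1), the set $\{\gamma(n)o:n\ge a\}$ is within a bounded Hausdorff distance $\epsilon$ of an $N'$-Morse ray $\beta$ starting at $\gamma(a)o$. Let $\xi=\beta(\infty)$, and let $\delta=\delta(N')$ be as in (M3). Let $z$ be the projection of $o$ to $\beta$, and choose $a'\ge a$ with $d(z,\gamma(a')o)\le\epsilon$. We will bound $a'-a$.

For $a\le i<a'$, let $\theta_i$ be the reflection that flips the edge $\{\gamma(i),\gamma(i+1)\}$. These reflections are distinct, and their walls separate $1$ from $\gamma(a')$. Apply the first paragraph to the path $[o,z]\cup[z,\gamma(a')o]$. We obtain $x_i\in[o,z]$ that $\theta_i$ moves by at most $\mu+2\epsilon$. The same bound holds for a point $y_i\in\beta$ within $\epsilon$ of $\gamma(i)o$. By convexity of displacement functions, it holds on all of $[x_i,y_i]$.

The projection of $x_i$ to $\beta$ is $z$. So (M3) gives

$$d(z,\theta_iz)\le\mu+2\epsilon+2\delta\qquad(a\le i<a').$$

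In a geometric action, the number of elements moving a point by at most a given amount is bounded independently of the point. Hence $a'-a$ is bounded, and so is $d(z,\gamma(a)o)$.

Finally, the segments $[o,\beta(t)]$ pass within $\delta$ of $z$ by (M3), and they converge to $r_\xi$. ∎

We now treat two settings together.

* **Morse setting:** $X=\Sigma$, $o=1$, $X_0=\Sigma_T$, and $B=\Lambda_T$.
* **Visual setting:** $T=S$, $X=X_0$ is a proper CAT(0) space with a geometric $W$-action, and $B=\partial X$.

In both settings, $X_0$ is convex, $W_T$ acts geometrically on $X_0$, and $r_\eta\subseteq X_0$ for all $\eta\in B$. The map $q:\Sigma_T\to X_0$ given by $q(x)=b(x)o$ is a quasi-isometry with values in the locally finite set $W_To$.

By Proposition 4.3 and Lemma 5.1, we can define

$$\Xi:\Sigma_T^{(k+1)}\to B,\qquad \Xi(x)=\lim_{n\to\infty}q(\Phi^nx).$$

The ray from $q(x)$ to $\Xi(x)$ is $N_1$-Morse, for a gauge $N_1$ independent of $x$. Since $\Xi\circ\Phi=\Xi$, there is a constant $\kappa$ such that

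$$d\big(q(\Phi^nx),\,r_{\Xi(x)}\big)\le\kappa\quad\text{and}\quad |b(\Phi^nx)|\ge n\qquad\text{for all $x$ and all }n\ge0. \tag{5.1}$$

**Lemma 5.2.**

1. *The map $\Xi$ is continuous.*
2. *Suppose that $\eta_n\to\eta$ in $\partial X$, that $t_n\to\infty$, and that $x_n\in\Sigma_T^{(k+1)}$ are points with $d(q(x_n),r_{\eta_n}(t_n))$ bounded. Then $\Xi(x_n)\to\eta$ in $\partial X$. If moreover $\eta_n\to\eta$ in $B$, then $\Xi(x_n)\to\eta$ in $B$.*

*Proof.* (1) Fix $x$ and $n$. For $x'$ near $x$ we have $d(\Phi^nx',\Phi^nx)\le1$. By (5.1), both $r_{\Xi(x')}$ and $r_{\Xi(x)}$ then pass within a distance of $q(\Phi^nx)$ that is bounded independently of $n$. Since $d(o,q(\Phi^nx))\to\infty$, convexity of the metric gives continuity in the cone topology.

On a bounded set, $q$ takes finitely many values. By (M2), $\Xi$ maps such a set into a single stratum. So $\Xi$ is also continuous in the Morse setting.

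(2) By (5.1), the distances $d(r_{\Xi(x_n)}(t_n),r_{\eta_n}(t_n))$ are bounded. Convexity gives $\Xi(x_n)\to\eta$ in $\partial X$.

Suppose that $\eta_n\to\eta$ in $B$ in the Morse setting. By (M5), the rays $r_{\eta_n}$ are uniformly Morse. By (M1), so are the segments $[o,q(x_n)]$. The rays from $q(x_n)$ to $\Xi(x_n)$ are $N_1$-Morse. By (M2), all the $\Xi(x_n)$ lie in one stratum together with $\eta$. So the convergence holds in $B$. ∎

## 6. Sufficiency of $(C_k)$

**Lemma 6.1.** *There is $\kappa_1$ such that, for $0\le j\le k$ and every continuous $G:\mathbb R^{j+1}\to X_0$, there is a continuous $G':\mathbb R^{j+1}\to\Sigma_T^{(k+1)}$ with $d(qG'(p),G(p))\le\kappa_1$ for all $p$.*

*Proof.* Triangulate $\mathbb R^{j+1}$ so that the image under $G$ of each simplex has diameter at most 1. Send each vertex $v$ to a vertex $g\in W_T$ with $go$ uniformly close to $G(v)$. Adjacent vertices then have uniformly close images.

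Now extend over skeleta. A map $\mathbb S^i\to\Sigma_T^{(i)}$ with image in a ball extends over a disc in that ball, because balls are convex. By cellular approximation, the extension can be moved into the $(i+1)$-skeleton of the union of the cells meeting the ball. After $j+1$ steps, every simplex has image of uniformly bounded diameter. ∎

**Proposition 6.2.** *In both settings, $B$ is $k$-connected and $LC^k$.*

*Proof.* The space $B$ contains $\Xi(1)$, so it is nonempty. Assume $k\ge0$, and let $U$ be an open neighbourhood of $\xi\in B$. Let $\widetilde U$ be the complement in $X$ of the union of the closed balls of radius $\kappa_1+1$ about the points $q(x)$ with $\Xi(x)\notin U$. These centres form a locally finite set, so $\widetilde U$ is open. Lemma 5.2(2) gives:

$$\text{if }\eta_n\to\eta\in U\text{ in }B\text{ and }t_n\to\infty,\text{ then }r_{\eta_n}(t_n)\in\widetilde U\text{ for large }n. \tag{6.1}$$

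In particular, $r_\xi([R,\infty))\subseteq\widetilde U$ for some $R\geq 0$. Put

$$V=\{\eta\in U:\ d(r_\eta(R),r_\xi(R))<1\ \text{ and }\ r_\eta([R,\infty))\subseteq\widetilde U\}.$$

Then $\xi\in V$. We show that $V$ is sequentially open, and hence open. Let $\eta_n\to\eta\in V$. For large $n$ we have $\eta_n\in U$ and $d(r_{\eta_n}(R),r_\xi(R))<1$. Suppose that $r_{\eta_n}(t_n)\notin\widetilde U$ along a subsequence, where $t_n\ge R$. By (6.1) the $t_n$ are bounded, so we may assume $t_n\to t$. Then $r_{\eta_n}(t_n)\to r_\eta(t)\in\widetilde U$, which contradicts the openness of $\widetilde U$.

Now let $f:\mathbb S^j\to V$ be continuous, with $0\le j\le k$. Define $G:\mathbb R^{j+1}\to X_0$ as follows. For $z\in\mathbb S^j$ and $t\ge1$, put $G(tz)=r_{f(z)}(R+t-1)$. For $0\le t\le1$, let $G(tz)$ run at constant speed along the geodesic from $r_\xi(R)$ to $r_{f(z)}(R)$.

The map $G$ is continuous, and each of its values is within distance 1 of a point of $\widetilde U$. Take $G'$ from Lemma 6.1. Each $qG'(p)$ is within $\kappa_1+1$ of a point of $\widetilde U$, so $\Xi G'(p)\in U$.

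Compactify $\mathbb R^{j+1}$ to a closed ball by adding $\mathbb S^j$ at infinity. If $z_n\to z$ and $t_n\to\infty$, then $\Xi G'(t_nz_n)\to f(z)$ in $B$ by Lemma 5.2(2). So $\Xi G'$ and $f$ together define a continuous map from the closed ball to $U$. This proves that $B$ is $LC^k$.

If $U=B$, then $\widetilde U=X$, and we may take $R=0$ and $V=B$. Hence $B$ is $k$-connected. ∎

This proves Theorem C. It also proves the "if" direction and the last sentence of Theorem B.

## 7. Necessity of $(C_k)$

We work in the Morse setting. Fix $T\subseteq S$ and a small set $F\subseteq T$. Let $E$ be the subcomplex of $\Sigma_T$ consisting of the cells with no vertex in $W_F$. Let $\Delta$ be the largest diameter of a cell. Then $E$ contains every point of $\Sigma_T$ at distance more than $\Delta$ from $\Sigma_F$.

**Lemma 7.1.** *There are maps $\iota:L_{T\setminus F}\to E$ and $\rho:E\to L_{T\setminus F}$ with $\rho\iota$ homotopic to the identity.*

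*Proof.* For $h\in W_T$, let $\bar h$ be the shortest element of $W_Fh$, and put $\lambda(h)=D(\bar h^{-1})$. This is a spherical subset of $\operatorname{supp}(h)\setminus F$. It is nonempty if $h\notin W_F$.

If $h<hs$ with $s\in T$, then $\bar h<\bar hs$, and $\overline{hs}$ is either $\bar h$ or $\bar hs$ (Deodhar's lemma). Hence $h\le h'$ implies $\bar h\le\overline{h'}$, and so $\lambda(h)\subseteq\lambda(h')$.

For a cell $c$ of $E$, let $\lambda(c)$ be the value of $\lambda$ at its greatest vertex. This is a simplex of $L_{T\setminus F}$, and $\lambda(c')\subseteq\lambda(c)$ for every face $c'$ of $c$. Simplices are contractible, so induction over skeleta gives a map $\rho$ with $\rho(c)\subseteq\lambda(c)$ for all $c$.

Let $\iota$ be the radial identification from the proof of Lemma 4.1, taken at the vertex $1$. It maps a simplex $\sigma$ of $L_{T\setminus F}$ onto the union of the faces of the cell $W_\sigma$ that miss $1$. Each such face $c$ lies in $E$ and has $\lambda(c)\subseteq\sigma$. So $\rho\iota$ maps each simplex into itself, and is linearly homotopic to the identity. ∎

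For $\eta\in\Lambda_T$, the function $t\mapsto d(r_\eta(t),\Sigma_F)$ is convex and vanishes at $0$. By (2.1), it is not identically zero. So it is nondecreasing and unbounded. For fixed $t$, it is continuous in $\eta$. By compactness,

$$d(r_\eta(t),\Sigma_F)\to\infty\ \text{ as }t\to\infty,\text{ uniformly for $\eta$ in compact subsets of }\Lambda_T. \tag{7.1}$$

**Lemma 7.2.** *Let $k\ge0$, and suppose that $T$ satisfies $(C_{k-1})$, so that $\Phi$ and $\Xi$ are defined on $\Sigma_T^{(k)}$. Let $f:\mathbb S^k\to E^{(k)}$ be continuous. For all large $t$, the map $f_t(z)=r_{\Xi f(z)}(t)$ has image in $E$ and is homotopic to $f$ in $E$.*

*Proof.* Let $c$ be a cell of $E$. All vertices of $Y(c)$ are $\ge b(c)$, and $b(c)\notin W_F$. So $Y(c)\subseteq E$. By Proposition 4.2, $f\simeq\Phi^nf$ in $E$ for every $n$.

Put $t_n(z)=d(o,\Phi^nf(z))$. By (5.1), these continuous functions tend to infinity uniformly, and $\Phi^nf(z)$ is within $2(\kappa+\Delta)$ of $r_{\Xi f(z)}(t_n(z))$. Apply (7.1) to the compact set $\Xi f(\mathbb S^k)$. For large $n$, the geodesic homotopy between these two maps lies in $E$. For large $n$ and $t$, so does the homotopy that slides along $r_{\Xi f(z)}$ from time $t_n(z)$ to time $t$. ∎

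**Proof of Theorem B.** It remains to prove that $(C_k)$ holds if $\Lambda_T$ is $k$-connected. We induct on $k$. The case $k=-1$ is (2.1).

Let $k\ge0$. By induction, $(C_{k-1})$ holds. Fix a small $F\subseteq T$ and a map $f:\mathbb S^k\to E$. By cellular approximation, we may assume that its image lies in $E^{(k)}$. The map $\Xi f$ extends to a map $\psi:\mathbb D^{k+1}\to\Lambda_T$. By (7.1), for large $t$ the map $p\mapsto r_{\psi(p)}(t)$ has image in $E$, and it extends $f_t$. By Lemma 7.2, $f$ is null-homotopic in $E$.

By Lemma 7.1, every map $\mathbb S^k\to L_{T\setminus F}$ is therefore null-homotopic. Together with $(C_{k-1})$, this gives $(C_k)$. ∎

**Proof of Theorem A.** Theorem B gives (4)⇒(2), and (2)⇒(1) is trivial.

(1)⇒(4). Take $T=S$, which satisfies $(C_{-1})$ by (2.1). Fix a small set $F$. By (7.1), each $\eta\in\partial_*W$ determines a component of $E$, namely the one containing a tail of $r_\eta$.

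This component is a locally constant function of $\eta$. Indeed, choose $t$ with $d(r_\eta(t),\Sigma_F)>\Delta+1$. If $d(r_{\eta'}(t),r_\eta(t))<1$, then the tails of both rays after time $t$ lie in $E$, as does the segment $[r_\eta(t),r_{\eta'}(t)]$.

By (1), the function is constant. Lemma 7.2 with $k=0$ now shows that any two vertices of $E$ lie in the same component. By Lemma 7.1, the nonempty complex $L_{S\setminus F}$ is connected.

(3)⇔(4). The group $W$ is one-ended if and only if $L_{S\setminus F}$ is nonempty and connected for every spherical $F$ [Da, Theorem 8.7.2].

Assume (3), and let $F\subseteq J$ with $J$ wide. Then $F\neq S$, since $W$ is not wide. Any $s,t\notin F$ are joined by a path meeting $J$ at most in $s,t$, and this path avoids $F$. So (4) holds.

Assume (4). Then $W$ is one-ended, and $S$ is not wide. Let $J$ be wide. The complex $L_{S\setminus J}$ is nonempty and connected. Each $s\in J$ has a neighbour in it, by $(C_0)$ applied to $J\setminus\{s\}$. So $W$ is wide-avoidant. ∎

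## 8. Connected components

Suppose that $T$ is not small and fails $(C_0)$. Then $T=T_1\cup T_2$ for proper subsets $T_1,T_2$ such that $F=T_1\cap T_2$ is small and no edge of $\Gamma$ joins $T_1\setminus F$ to $T_2\setminus F$. Hence $W_T=W_{T_1}*_{W_F}W_{T_2}$. The next lemma is a relative form of a theorem of Fioravanti and Karrer [FK]; compare [CKR]. We include a proof.

**Lemma 8.1.** *Let $C\subseteq\Lambda_T$ be connected, with more than one point. Then $C\subseteq g\Lambda_{T_i}$ for some $g\in W_T$ and some $i$. If $C$ meets $\Lambda_{T_1}$, then $C\subseteq\Lambda_{T_1}$.*

*Proof.* The complex $\Sigma_T$ is a tree of spaces over the Bass–Serre tree. Its vertex spaces are the $g\Sigma_{T_i}$, and its edge spaces are the pairwise disjoint translates $g\Sigma_F$. Each edge divides $\Sigma_T$ into two closed *sides*, which intersect in the edge space. The sides are convex, because the edge space is.

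The visual boundaries of the two sides are closed and cover $\partial\Sigma_T$. They intersect in the boundary of the edge space, which contains no Morse point by (2.1). So $C$ lies in the boundary of one side and misses the boundary of the other. Select the first side, and orient the edge towards it.

By (M4), some line in $\Sigma_T$ joins two points of $C$. Its distance to a selected side is convex and bounded, hence constant. The constant is zero, since otherwise the line would lie in the opposite side. So a point $p$ of the line lies in every selected side.

It follows that all edges point towards a vertex $v$ whose vertex space contains $p$. This vertex space is the intersection of the selected sides. By convexity, it contains the rays from $p$ to all points of $C$. This proves the first assertion.

Every other vertex space lies in an unselected side, so its boundary misses $C$. This proves the second. ∎

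**Proof of Theorem D.** Suppose $T$ satisfies $(C_0)$. By Theorem B, $\Lambda_T$ is path connected and locally path connected. By Lemma 5.2(2), it is dense in $\partial\Sigma_T$ for the cone topology. Since $W_T$ is infinite, $\Sigma_T$ contains a line. So $\Lambda_T$ has more than one point.

Let $T$ be maximal with $(C_0)$, and let $C$ be the component of $\partial_*W$ containing $\Lambda_T$. Choose $T'\supseteq T$ minimal with $C\subseteq\Lambda_{T'}$. Suppose that $T'$ fails $(C_0)$, and split it as $T_1\cup T_2$ along a small set $F$, as above. Since $L_{T\setminus F}$ is connected, $T$ lies in one part, say $T_1$. Lemma 8.1 then gives $C\subseteq\Lambda_{T_1}$, contrary to minimality. So $T'$ satisfies $(C_0)$, and $T'=T$. Thus $\Lambda_T$ and its translates are components.

Conversely, let $C$ be a component with more than one point. Choose $T$ minimal such that $C\subseteq g\Lambda_T$ for some $g\in W$. By (2.1) and Lemma 8.1, $T$ satisfies $(C_0)$. Enlarge $T$ to a maximal subset satisfying $(C_0)$. Then $g\Lambda_T$ is connected and contains $C$, so it equals $C$. ∎

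Repeated splitting of $S$ along small sets ends with subsets that are small or satisfy $(C_0)$. By (2.1) and Theorem B, their relative Morse boundaries are empty or connected. In the terminology of [CKR], every finitely generated Coxeter group is therefore Morse accessible.
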